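\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE The least Sagnac delay in the Kerr-dS space-time:\\[3pt]
Non-geodesic versus geodesic frames}

\bigskip
\textbf{Abstract}
\end{center}

The Sagnac delay has been brought to bear on Mach's principle through the flat limit of the Kerr-de Sitter space-time, where it survives for non-geodesic circular motion and vanishes for geodesic circular motion. We remove the restriction to circular motion and ask how small the delay can be made. The source/receiver and the mirrors may belong to any smooth family of observers, rigid or not, and the family is rated by its largest delay per unit area and unit perimeter over small triangles. We find the exact minimum of this rating. With $\psi=M/(r-ia\cos\theta)^3$, the minimum over all motions is $|\mathrm{Im}\,\psi|$. The minimum over geodesic motions is the largest root of an explicit cubic, and equals $9M/r^3$ on the equator. Both minima are attained, and neither contains $\Lambda$. They follow from sharp formulas valid, respectively, in every space-time and in every Einstein space-time. For light circumnavigating the mass, we also obtain the exact delay on arbitrary orbits, and show that its flat limit need not vanish for geodesic motion.

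\begin{center}\textbf{1. Introduction}\end{center}

Mach's principle asks that inertial effects be traced to matter. The Sagnac delay is a natural test of this demand, since it is read off a single clock and yet depends on the motion of the whole apparatus. Two light signals sent in opposite senses around a plane loop of area $A$ return with the time difference [1]
\begin{equation}
\delta\tau_S=4A\,\omega_\perp , \tag{1}
\end{equation}
where $\omega_\perp$ is the angular velocity about the normal to the loop. No mass appears in Eq.(1).

Following an argument of Lichtenegger and Iorio [2] and the method of Tartaglia [3], Karimov, Izmailov, Garipova and Nandi [4] studied the delay for circular equatorial orbits in the Kerr-dS space-time. When the mass $M$, the spin $a$ and the cosmological constant $\Lambda$ tend to zero, they recover Eq.(1) for non-geodesic orbits and obtain zero for geodesic ones. Circular orbits have since been treated in other theories of gravity (see, e.g., [5]). For all such orbits the exact delay is $4\pi$ times the specific angular momentum of the source/receiver [6,7].

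Small loops are understood in greater generality. Kajari et al.\ [8] and Frauendiener [9] expanded the delay in the Fermi coordinates of an arbitrary observer. There the magnetic part of the Weyl tensor enters at third order in the size of the loop (see also [10]). Ori and Avron [11] found the extra term caused by stretching of the loop in flat space. In each of these works the motion of the apparatus is prescribed. A deformation of the apparatus contributes at the same order as the curvature, so these formulas do not tell us how much of the delay could be removed by moving the mirrors differently. It is classical that a flow without shear and vorticity requires a vanishing magnetic Weyl tensor [12], but this gives no value for the delay.

The purpose of this paper is to find the part of the delay that no motion can remove. By a \textit{frame} we mean a smooth future-directed unit timelike vector field $U$ near an event $p$. It is \textit{geodesic} if all its observers fall freely. Take a non-degenerate triangle of area $A$ and perimeter $L$ in the rest space of $u=U(p)$, with a vertex at the origin, and shrink it by a factor $\varepsilon$. Let the observers at its vertices carry the source/receiver and two mirrors, and let $\delta\tau(\varepsilon)$ be the delay for signals emitted at $p$. We define
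\begin{equation}
\mathcal S[U]=\sup_{\rm triangles}\ \limsup_{\varepsilon\to0}\ \frac{|\delta\tau(\varepsilon)|}{\varepsilon^3AL}\ \in[0,\infty]. \tag{2}
\end{equation}
Thus $\mathcal S/4$ is the largest apparent rotation rate, in the sense of Eq.(1), per unit perimeter. For an event of the Kerr-dS space-time put
\begin{equation}
\psi=\frac{M}{(r-ia\cos\theta)^3},\qquad X=|\mathrm{Re}\,\psi|,\qquad Y=|\mathrm{Im}\,\psi| . \tag{3}
\end{equation}
We shall prove that
\begin{equation}
\min_{\rm all\ frames}\mathcal S=Y=\frac{|Ma\cos\theta\,(3r^2-a^2\cos^2\theta)|}{(r^2+a^2\cos^2\theta)^3}, \tag{4}
\end{equation}
and that the minimum of $\mathcal S$ over geodesic frames is the largest root $S$ of
\begin{equation}
S(S-3X)(S-9X)=Y^2(S-6X). \tag{5}
\end{equation}
The lower bounds come from slender triangles, a device related to the bouncing photon of Synge and Pirani [13]. The upper bounds come from explicit frames.

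Sec.2 treats the delay in an arbitrary frame at lowest order, and Sec.3 gives the Kerr-dS metric and its curvature. Sec.4 contains the third order expansion. Eqs.(4) and (5) are proved in Secs.5 and 6. Sec.7 deals with circumnavigating light, and Sec.8 concludes. We take $G=c=1$ and signature $(-+++)$.

\begin{center}\textbf{2. Sagnac delay in an arbitrary frame}\end{center}

We allow for the moment any closed polygon in the rest space of $u$, with vertices $0,y_1,y_2,\dots$. The mirrors are carried by the observers through the events $\exp_p(\varepsilon y_j)$. Two signals leave $p$ and follow null geodesics from mirror to mirror. The delay is the proper time of arrival of the signal visiting them in the given order, minus that of the signal visiting them in reverse order.

Let $y(s)$, $0\le s\le L$, be the polygon parametrized by arc length from the origin, and let $n=dy/ds$. For a matrix $T$ we write $T(x,x')=x\cdot Tx'$, and we define
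\begin{equation}
A=\frac12\oint|y\times n|\,ds,\qquad \Sigma(T)=\oint(2s-L)\,T(n,n)\,ds. \tag{6}
\end{equation}
Here $A$ is the area of the cone over the polygon with apex at the origin. For a convex plane polygon it is the enclosed area.

Use coordinates $(t,y)$ in which the observers are at rest and the metric is $\eta+k$, with $k=0$ at $p$. Put $m_\pm=(1,\pm n)$. The null condition gives $dt=[1+\frac12k(m_\pm,m_\pm)]ds$ to first order in $k$. By Fermat's principle, the bending of the rays matters only at second order. The two signals pass the point $y(s)$ at times $s$ and $L-s$, so
\begin{equation}
\delta t=\frac12\oint\Big[k(m_+,m_+)\big|_{t=s}-k(m_-,m_-)\big|_{t=L-s}\Big]ds+O(k^2). \tag{7}
\end{equation}

We write $O(j)$ for terms of order $j$ in the coordinates. If $k=k_j+O(j+1)$ with $k_j$ homogeneous of degree $j\ge1$, rescaling by $\varepsilon$ turns the metric into $\eta+\varepsilon^jk_j+O(\varepsilon^{j+1})$. By the implicit function theorem, the rescaled arrival times depend smoothly on $\varepsilon$ and on the vertices. Hence the delay is $\varepsilon^{j+1}$ times the integral (7) for $k_j$, with an error $O(\varepsilon^{j+2})$. Displacing the mirrors by $O(\varepsilon^2)$, or replacing $t$ by the proper time of the receiver, changes only the error.

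In Riemann normal coordinates $(t,x)$ at $p$, with $\partial_t=u$, the observers obey $dx/dt=V(t,x)$. Write their world lines as $x=y+\xi(t,y)$ with $\xi(0,y)=0$. To leading order, the change from $x$ to $y$ contributes to $k(m_\pm,m_\pm)$ the term
\begin{equation}
\pm2\,n\cdot(\partial_t\pm n\cdot\nabla)\,\xi . \tag{8}
\end{equation}
In terms of the acceleration $\dot U$, expansion $\Theta$, shear $\sigma$ and vorticity $\omega$ at $p$,
\[
\xi=\tfrac12t^2\dot U+t\left(\tfrac13\Theta y+\sigma y+\omega\times y\right)+O(3).
\]
Curvature does not enter $k_1$, and Eq.(7) gives
\begin{equation}
\delta\tau=\varepsilon^2\Big[2\,\omega\cdot\oint y\times n\,ds+\Sigma(\sigma)\Big]+O(\varepsilon^3). \tag{9}
\end{equation}
These are the Sagnac term (1) and the stretch term of [11].

Consider now a triangle with successive sides $l_1,l_2,l_3$, and with interior angles $\alpha$ at $y_1$ and $\beta$ at $y_2$. There is a right-handed orthonormal triad in which the directions of the sides are
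\begin{equation}
n_1=-\cos\alpha\,e_1-\sin\alpha\,e_2,\qquad n_2=e_1,\qquad n_3=-\cos\beta\,e_1+\sin\beta\,e_2 . \tag{10}
\end{equation}
Then $y_1\times y_2=2Ae_3$. Every triad occurs with every shape.

For symmetric $T$ put $w_T=\frac12(T_{11}-T_{22})+iT_{12}$. Up to a common constant, the values $T(n_j,n_j)$ are the real parts of $\bar w_Te^{2i\alpha}$, $\bar w_T$ and $\bar w_Te^{-2i\beta}$. Also
\[
\Sigma(T)=\sum_{i<j}l_il_j\,[T(n_j,n_j)-T(n_i,n_i)] .
\]
Using $2A=l_1l_2\sin\alpha=l_2l_3\sin\beta=l_1l_3\sin(\alpha+\beta)$, we obtain
\begin{equation}
\Sigma(T)=4A\,\mathrm{Im}(\kappa\bar w_T),\qquad \kappa=e^{i\alpha}+e^{-i\beta}+e^{i(\alpha-\beta)} . \tag{11}
\end{equation}
Since $\kappa-1=2e^{i(\alpha-\beta)/2}\big[\cos\frac{\alpha+\beta}{2}+i\sin\frac{\alpha-\beta}{2}\big]$, we have
\begin{equation}
|\kappa-1|^2=4(1-\sin\alpha\sin\beta)\le4 . \tag{12}
\end{equation}

For an equilateral triangle $\kappa=2$, and the bracket in Eq.(9) is $4A(\omega_3-2\sigma_{12})$. A quarter turn about $e_3$ reverses $\sigma_{12}$ and preserves $\omega_3$. The bracket therefore vanishes for all triads only if $\omega=\sigma=0$. So \textit{$\mathcal S[U]=\infty$ unless the shear and the vorticity vanish at $p$.}

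\begin{center}\textbf{3. Kerr-dS metric}\end{center}

Carter's solution [14] of $R_{\mu\nu}=\Lambda g_{\mu\nu}$ is
\begin{equation}
\begin{split}
ds^2={}&-\frac{\Delta_r}{\rho^2\Xi^2}(dt-a\sin^2\theta\,d\phi)^2+\frac{\Delta_\theta\sin^2\theta}{\rho^2\Xi^2}\big[(r^2+a^2)d\phi-a\,dt\big]^2\\
&+\frac{\rho^2}{\Delta_r}dr^2+\frac{\rho^2}{\Delta_\theta}d\theta^2 ,
\end{split}\tag{13}
\end{equation}
where $\rho^2=r^2+a^2\cos^2\theta$, $\Xi=1+\Lambda a^2/3$ and
\begin{equation}
\Delta_r=(r^2+a^2)(1-\Lambda r^2/3)-2Mr,\qquad \Delta_\theta=1+\tfrac13\Lambda a^2\cos^2\theta . \tag{14}
\end{equation}

In any space-time, the electric and magnetic parts of the Weyl tensor relative to $u$ are the symmetric trace-free matrices $E$ and $H$ given by
\begin{equation}
C_{0i0j}=E_{ij},\qquad C_{0ijk}=\epsilon_{jkl}H_{il},\qquad C_{ijkl}=-\epsilon_{ijm}\epsilon_{kln}E_{mn}. \tag{15}
\end{equation}
A Lorentz transformation acts on $E+iH$ as a complex rotation [15].

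The metric (13) is of type D, with $\Psi_2=-\psi$ up to complex conjugation [16]. The choice of conjugate will not matter. For a \textit{principal observer}, whose velocity lies in the plane of the two principal null directions, $E_0+iH_0=\psi(\mathbf 1-3zz^T)$ with a real unit vector $z$. For a general observer, therefore,
\begin{equation}
E+iH=\psi(\mathbf 1-3ZZ^T),\qquad Z=z\cosh\chi+iz'\sinh\chi , \tag{16}
\end{equation}
with orthonormal real vectors $z,z'$.

Averaging over real rotations about $z$ replaces $ZZ^T$ by $\cosh^2\!\chi\,zz^T-\frac12\sinh^2\!\chi\,(\mathbf 1-zz^T)$. It thus replaces $E+iH$ by $(1+\frac32\sinh^2\chi)(E_0+iH_0)$. By the triangle inequality, every rotation-invariant seminorm $F$ satisfies
\begin{equation}
F(E,H)\ge\big(1+\tfrac32\sinh^2\chi\big)F(E_0,H_0). \tag{17}
\end{equation}
Such a seminorm is least for the principal observers.

\begin{center}\textbf{4. Third order approximation}\end{center}

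In this section the space-time is arbitrary, and $\sigma=\omega=0$ at $p$. Light rays are conformally invariant. We may therefore compute with $\tilde g=e^{2\Phi}g$ and $\tilde U=e^{-\Phi}U$, where $\Phi(p)=0$. This leaves $E$ and $H$ at $p$ unchanged. The transformation laws are
\begin{equation}
\tilde\nabla_\mu\tilde U_\nu=e^\Phi\big(\nabla_\mu U_\nu-U_\mu\Phi_{,\nu}+g_{\mu\nu}U^\lambda\Phi_{,\lambda}\big), \tag{18}
\end{equation}
\begin{equation}
\tilde R_{\mu\nu}=R_{\mu\nu}-2\Phi_{;\mu\nu}+2\Phi_{,\mu}\Phi_{,\nu}-\big(\Box\Phi+2\Phi_{,\lambda}\Phi^{,\lambda}\big)g_{\mu\nu}. \tag{19}
\end{equation}
At $p$ we have $\nabla_\mu U_\nu=-U_\mu\dot U_\nu+\frac13\Theta(g_{\mu\nu}+U_\mu U_\nu)$. The choice $\Phi_{,\nu}=-\dot U_\nu+\frac13\Theta U_\nu$ makes (18) vanish there. We then choose the second derivatives of $\Phi$ so that (19) vanishes at $p$.

In normal coordinates of $\tilde g$ it follows that
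\begin{equation}
\begin{split}
\tilde g_{\mu\nu}&=\eta_{\mu\nu}-\tfrac13C_{\mu\alpha\nu\beta}x^\alpha x^\beta+O(3),\\
V(t,x)&=v(x)+tKx+t^2b+O(3).
\end{split}\tag{20}
\end{equation}
Here $v$ is a homogeneous quadratic vector field, $K$ a matrix and $b$ a vector. These three describe all the freedom of the frame at this order. Integrating,
\[
\xi=t\,v(y)+\tfrac12t^2Ky+\tfrac13t^3b+O(4).
\]

By Eq.(15), the curvature contributes to $k(m_\pm,m_\pm)$ the term
\begin{equation}
-\tfrac13\big[E(D_\pm,D_\pm)\pm2H(D_\pm,y\times n)-E(y\times n,y\times n)\big], \tag{21}
\end{equation}
where $D_+=sn-y$ and $D_-=-(L-s)n-y$. Put $W=2y-(2s-L)n$. Then $D_+-D_-=Ln$ and $D_++D_-=-W$. Inserting (8) and (21) into Eq.(7), and using $\oint E(n,y)\,ds=0$, we find
\begin{equation}
\delta\tau=\varepsilon^3(\delta_e+\delta_o)+O(\varepsilon^4), \tag{22}
\end{equation}
with
\begin{equation}
\delta_e=L\oint n\cdot Ky\,ds+\frac L2\,\Sigma\big(K-\tfrac13E\big), \tag{23}
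\end{equation}
\begin{equation}
\begin{split}
\delta_o={}&\frac13\oint H(W,y\times n)\,ds+\oint n\cdot\frac{d}{ds}\big[(2s-L)v(y)\big]ds\\
&+\oint\big[s^2+(L-s)^2\big]\,b\cdot n\,ds .
\end{split}\tag{24}
\end{equation}
Under the inversion $y\to-y$ of the polygon, $\delta_e$ is even and $\delta_o$ is odd. Hence, for every triangle,
\[
\mathcal S[U]\ge\frac{|\delta_e|+|\delta_o|}{AL}.
\]

We shall need the special case $v=\lambda\,y\times Hy$, $b=0$. Since $n\cdot(y\times Hy)=-H(y,y\times n)$, Eq.(24) becomes
\begin{equation}
\delta_o=\frac13\oint H\big((2-6\lambda)y-(1+3\lambda)(2s-L)n,\ y\times n\big)\,ds. \tag{25}
\end{equation}
As a check, take $\lambda=-\frac13$ and $K=\frac13E$. For a triangle with centroid $\bar y$ we get $\delta_e+\delta_o=4A\,H(\bar y,e_3)$. This is the Weyl term found in Fermi coordinates in [9].

On a triangle, $y\times n$ vanishes except on the middle side, where it equals $2Ae_3/l_2$. With $f(s)=\frac13[s^3-(L-s)^3]$, Eq.(24) reads
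\begin{equation}
\begin{split}
\delta_o={}&\tfrac23A\,H\big(y_1+y_2+(l_3-l_1)e_1,\ e_3\big)\\
&+(2l_1-L)\,v(y_1)\cdot(n_1-n_2)+(L-2l_3)\,v(y_2)\cdot(n_2-n_3)\\
&+b\cdot\big[\tfrac13L^3(n_1+n_3)+f(l_1)(n_1-n_2)+f(L-l_3)(n_2-n_3)\big].
\end{split}\tag{26}
\end{equation}

Now make the triangle slender. Let $l_1\to0$ with $l_2$, $\alpha$ and the triad fixed, so that $\beta\to0$ and $L\to2l_2$. Up to errors $O(l_1^2)$,
\[
AL=\tfrac14L^2l_1\sin\alpha,\qquad L-2l_3=l_1(1+\cos\alpha),\qquad n_2+n_3=\frac{2l_1}{L}\sin\alpha\,e_2,
\]
\[
v(y_1)=0,\qquad f(l_1)=-\tfrac13L^3+L^2l_1,\qquad f(L-l_3)=\tfrac14L^2l_1(1+\cos\alpha).
\]
The last bracket in Eq.(26) is then $-L^2l_1[\frac12(1+\cos\alpha)e_1+\frac13\sin\alpha\,e_2]+O(l_1^2)$, and
\begin{equation}
\frac{\delta_o}{AL}\to\frac23H_{13}-\frac43b_2+2\cot\frac\alpha2\ [v(e_1)-b]\cdot e_1 . \tag{27}
\end{equation}
If $\mathcal S[U]$ is finite, the limit $\alpha\to0$ forces $[v(e_1)-b]\cdot e_1=0$. Therefore, for every triad and every $\alpha\in(0,\pi)$,
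\begin{equation}
\mathcal S[U]\ge\lim_{l_1\to0}\frac{|\delta_e|}{AL}+\Big|\frac23H_{13}-\frac43b_2\Big| . \tag{28}
\end{equation}
The field $v$ has dropped out of the bound.

\begin{center}\textbf{5. Least Sagnac delay for non-geodesic frames}\end{center}

No condition is imposed here on the accelerations. Let $h_+$ and $h_-$ be the largest and smallest eigenvalues of $H$. For orthonormal $e,e'$, the number $H(e,e')$ is half the difference of the values of the quadratic form $H$ on the unit vectors $(e\pm e')/\sqrt2$. Its largest modulus is thus $\frac12(h_+-h_-)$.

The change of triad $(e_1,e_2,e_3)\to(e_3,-e_2,e_1)$ preserves $H_{13}$ and reverses $b_2$. Applying (28) to both triads gives $\mathcal S[U]\ge\frac23|H_{13}|$. Maximizing over triads,
\begin{equation}
\mathcal S[U]\ge\tfrac13(h_+-h_-). \tag{29}
\end{equation}
By Sec.2, this also holds when $\sigma$ or $\omega$ is non-zero at $p$.

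To attain the bound, choose $\Phi$ with $\Phi=d\Phi=0$ and $\tilde R_{\mu\nu}=0$ at $p$. In the normal coordinates of $\tilde g$, take the frame $V=\frac13tEx$. Then $\delta_e=0$, and only the first integral in Eq.(24) remains. On any closed polygon $|y|\le\min(s,L-s)$, so
\[
|W|\le2\min(s,L-s)+|2s-L|=L .
\]
Moreover, $W$ is orthogonal to $y\times n$. It follows that
\begin{equation}
|\delta_e+\delta_o|\le\frac13\cdot\frac{h_+-h_-}{2}\,L\oint|y\times n|\,ds=\tfrac13(h_+-h_-)\,AL . \tag{30}
\end{equation}
We have proved the following.

\textit{In any space-time, among all frames with $U(p)=u$,
\begin{equation}
\min\mathcal S=\tfrac13(h_+-h_-). \tag{31}
\end{equation}
The minimum is the same if the supremum in Eq.(2) is extended to all closed polygons with $A>0$, plane or not.}

The right side of Eq.(31) is a rotation-invariant seminorm. In the Kerr-dS space-time it is therefore least for the principal observers, by (17). For them $h_+-h_-=3Y$, which proves Eq.(4).

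The non-rotating Fermi laboratory is not optimal when $H\neq0$. In its delay $4A\,H(\bar y,e_3)$, the distance $|\bar y|$ can approach $L/3$. This gives $\mathcal S=\frac23(h_+-h_-)$, exactly twice the minimum.

\begin{center}\textbf{6. Least Sagnac delay for geodesic frames}\end{center}

Assume now that $R_{\mu\nu}=\Lambda g_{\mu\nu}$ and that $U$ is geodesic. As before, we may suppose $\sigma=\omega=0$ at $p$. The expansion $\Theta$ is arbitrary.

By Eq.(18), the acceleration of $\tilde U$ in the metric $\tilde g$ is the projection of $d\Phi$ orthogonal to $\tilde U$. Eq.(20) gives $\tilde\Gamma^i_{00}=\frac23(Ex)_i+O(2)$ and $\tilde U_i=O(2)$. The spatial components of this relation are therefore
\[
Kx+2tb+\tfrac23Ex=\nabla\Phi+O(2).
\]
At $p$ the gradient of $\Phi$ is parallel to $u$. By Eq.(19), its Hessian in either metric is then a combination of $g_{\mu\nu}$ and $u_\mu u_\nu$. So the spatial gradient is $\nabla\Phi=\lambda_0x+O(2)$ for some constant $\lambda_0$, and
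\begin{equation}
b=0,\qquad K=\lambda_0\mathbf 1-\tfrac23E . \tag{32}
\end{equation}
Free fall thus removes the freedom that cancelled $\delta_e$ in Sec.5. Since $K$ is symmetric and $\Sigma(\mathbf 1)=0$, Eqs.(23) and (11) give
\begin{equation}
\delta_e=-\tfrac12L\,\Sigma(E)=-2AL\,\mathrm{Im}(\kappa\bar w_E). \tag{33}
\end{equation}

For slender triangles $\kappa\to1+2e^{i\alpha}$, and (28) becomes
\[
\mathcal S[U]\ge2\big|\mathrm{Im}[(1+2e^{i\alpha})\bar w_E]\big|+\tfrac23|H_{13}|,\qquad 0<\alpha<\pi .
\]
The triad $(-e_1,e_2,-e_3)$ has the same $H_{13}$ and the conjugate $w_E$. It yields the same inequality with $\alpha$ replaced by $-\alpha$. We may therefore maximize over the whole circle of values of $e^{i\alpha}$, and the first term becomes $2|E_{12}|+4|w_E|$. Hence $\mathcal S[U]\ge\mathcal G(E,H)$, where
\begin{equation}
\mathcal G(E,H)=\max_{\rm triads}\Big\{2|E_{12}|+2\sqrt{(E_{11}-E_{22})^2+4E_{12}^2}+\tfrac23|H_{13}|\Big\}. \tag{34}
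\end{equation}

To attain this bound, take $\Phi$ and the coordinates as in the construction of Sec.5. From the slice $t=0$, launch geodesics of $g$ with velocities
\[
V(0,x)=\tfrac13\,x\times Hx .
\]
They form a geodesic frame near $p$ with $\nabla U=0$ at $p$, so Eqs.(32) and (33) apply. Eq.(25) with $\lambda=\frac13$ gives, for every triangle,
\begin{equation}
\delta_o=\tfrac43A\,(l_3-l_1)H_{13}. \tag{35}
\end{equation}
Since $|l_3-l_1|\le l_2\le L/2$, we have $|\delta_o|\le\frac23AL|H_{13}|$. Writing $\kappa=1+(\kappa-1)$ in Eq.(33) and using (12), we also have $|\delta_e|\le AL(2|E_{12}|+4|w_E|)$. The sum is at most $AL\,\mathcal G$. We have proved the following.

\textit{In any Einstein space-time, among all geodesic frames with $U(p)=u$,
\begin{equation}
\min\mathcal S=\mathcal G(E,H). \tag{36}
\end{equation}}

It remains to evaluate this in the Kerr-dS space-time, where we may assume $M\neq0$. The function $\mathcal G$ is a rotation-invariant seminorm, so by (17) it is least for the principal observers. Let $z$ have components $(\sin\vartheta\cos\varphi,\sin\vartheta\sin\varphi,\cos\vartheta)$ in the triad. Only their moduli matter, so we take $0\le\vartheta,\varphi\le\pi/2$. The expression in braces in Eq.(34) is
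\begin{equation}
3X(2+\sin2\varphi)\sin^2\vartheta+2Y\cos\varphi\,\sin\vartheta\cos\vartheta . \tag{37}
\end{equation}
Its maximum over $\vartheta$ is the larger root of
\[
S^2-3X(2+\sin2\varphi)S-Y^2\cos^2\varphi=0,
\]
and the other root is not positive. So $\mathcal G$ is the least $S>0$ such that
\[
S^2-6XS-\tfrac12Y^2\ge3XS\sin2\varphi+\tfrac12Y^2\cos2\varphi\quad\text{for all }\varphi .
\]
Maximizing the right side shows that $S=\mathcal G$ obeys
\begin{equation}
S^2-6XS-\tfrac12Y^2=\sqrt{9X^2S^2+\tfrac14Y^4}. \tag{38}
\end{equation}
Squaring and dividing by $S$ gives Eq.(5). To identify the root, note from (37) that
\begin{equation}
\max(9X,Y)\le\mathcal G\le9X+Y . \tag{39}
\end{equation}
For $X>0$, the function $S(S-3X)(S-9X)/(S-6X)$ increases strictly from $0$ to $\infty$ on $S\ge9X$. Eq.(5) thus has exactly one root in that range, and it is the largest root. For $X=0$ the largest root is $Y=\mathcal G$. This completes the proof.

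On the equator, and everywhere when $a=0$, we have $Y=0$ and the geodesic minimum is exactly $9M/r^3$. Far from the source, with $J=Ma$ and units restored, the two least values of the largest ratio $|\delta\tau|/(AL)$ are
\begin{equation}
\frac{3G|J\cos\theta|}{c^4r^4}\quad\text{(all frames)},\qquad \frac{9GM}{c^3r^3}\quad\text{(geodesic frames)}, \tag{40}
\end{equation}
up to relative corrections of order $a^2/r^2$.

\begin{center}\textbf{7. Sagnac delay for circumnavigating light}\end{center}

We return to the large loops of [4], now for an arbitrary orbit. Let the source/receiver follow any timelike world line in the metric (13) on which $g_{\phi\phi}>0$. Rotating this line about the axis produces a ring of observers, along which the light is guided. Let $\tau$ be their proper time, and let $\phi$ now denote the angle of rotation away from the source/receiver. The metric induced on the history of the ring is
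\[
ds^2=-d\tau^2+2\ell\,d\tau\,d\phi+R^2d\phi^2,\qquad \ell(\tau)=U_\phi,\quad R^2(\tau)=g_{\phi\phi}.
\]
Light obeys $d\phi/d\tau=\pm f_\pm$, with $f_\pm=(\sqrt{R^2+\ell^2}\pm\ell)^{-1}$. The circuit times $T_\pm$ of signals emitted at $\tau_0$ are therefore given exactly by
\begin{equation}
\int_{\tau_0}^{\tau_0+T_\pm}f_\pm\,d\tau=2\pi . \tag{41}
\end{equation}
For constant $R$ and $\ell$ this yields the known value $\delta\tau=T_+-T_-=4\pi\ell$ [6,7].

On a geodesic $\ell$ is constant, and $f_--f_+=2\ell f_+f_-$ has the sign of $\ell$. Hence \textit{whenever both signals return, the delay on a geodesic has the sign of $\ell$, and it vanishes only for $\ell=0$.}

For a bound, multiply periodic geodesic with $\ell\neq0$, let $\langle\cdot\rangle$ denote the proper time average. Applied to many successive circuits, Eq.(41) gives the mean circuit times $\bar T_\pm=2\pi/\langle f_\pm\rangle$. Thus
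\begin{equation}
\frac{\bar T_+-\bar T_-}{4\pi\ell}=\frac{\langle f_+f_-\rangle}{\langle f_+\rangle\langle f_-\rangle}\ge1 . \tag{42}
\end{equation}
The inequality is Chebyshev's. Both $f_\pm$ decrease strictly with $R$, so their covariance is non-negative, and it vanishes only if $R$ is constant. Eq.(42) covers eccentric and inclined orbits.

For a prograde equatorial Kepler ellipse with semi-major axis $\bar r$ and eccentricity $e$, we have at leading order $f_\pm=1/r$ and $\ell^2=M\bar r(1-e^2)$. Using $\langle r^{-1}\rangle=1/\bar r$ and $\langle r^{-2}\rangle=\bar r^{-2}(1-e^2)^{-1/2}$, we get $\bar T_+-\bar T_-=4\pi\sqrt{M\bar r}$. The leading circular result of [2,4] thus holds for every eccentricity.

Finally, let $M,a,\Lambda\to0$ with the initial position and velocity of an equatorial geodesic held fixed. The orbit tends to a straight line, with $R^2=R_0^2+q^2\tau^2$ and $\ell=qR_0$, where $q$ is the momentum per unit mass. The integrals of $f_\pm$ diverge as $\tau\to\infty$, so both signals return, and the limiting delay is positive whenever $\ell>0$. For emission at $\tau=0$ it is $4\pi qR_0[1+O(q)]$. This is Eq.(1) with $A=\pi R_0^2$ and $\omega_\perp=q/R_0$.

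\begin{center}\textbf{8. Conclusions}\end{center}

We have determined how much of the Sagnac delay of a small interferometer can be removed by choosing its motion. In the Kerr-dS space-time, the remainder is given by Eq.(4) when forces may act on the mirrors, and by Eq.(5) when they fall freely. The general formulas are Eqs.(31) and (36).

These are statements about the leading order at one event, and about the largest delay over all shapes. They do not exclude tuning a single triangle to zero delay. The first minimum holds for all polygons, while the second has been established for triangles.

The results change the comparison between geodesic and non-geodesic motion drawn in [4]. The vanishing flat limit found there for geodesic motion occurs because the angular momentum of a circular geodesic tends to zero with the field. By Sec.7, a freely falling ring that keeps its angular momentum keeps its delay. The lasting difference between the two kinds of motion appears when mass is present. With forces allowed, the least delay requires both mass and spin. In free fall, mass alone makes it positive at every event, by (39).

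For Mach's principle, this separates two questions. Empty space-time still distinguishes rotating from non-rotating frames, as argued in [2,4]. But the delay it produces can be removed by a change of motion. The part that cannot be removed is proportional to $M$, is independent of $\Lambda$, and disappears with the source.

\bigskip
\noindent\textbf{References}

[1] G. Sagnac, C. R. Acad. Sci. Paris \textbf{157}, 708 (1913).

[2] H.I.M. Lichtenegger and L. Iorio, Eur. Phys. J. Plus \textbf{126}, 129 (2011).

[3] A. Tartaglia, Phys. Rev. D \textbf{58}, 064009 (1998).

[4] R.Kh. Karimov, R.N. Izmailov, G.M. Garipova and K.K. Nandi, arXiv:1712.06412.

[5] R.Kh. Karimov, R.N. Izmailov and K.K. Nandi, arXiv:2606.27033.

[6] D. Bini, P. Carini and R.T. Jantzen, Int. J. Mod. Phys. D \textbf{6}, 143 (1997), arXiv:gr-qc/0106014.

[7] L.F.O. Costa, J. Nat\'ario and N.O. Santos, arXiv:1912.09407.

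[8] E. Kajari, M. Buser, C. Feiler and W.P. Schleich, arXiv:0905.0765.

[9] J. Frauendiener, Gen. Rel. Grav. \textbf{50}, 147 (2018), arXiv:1808.07914; see also arXiv:1808.08653.

[10] R. Javadinezhad and A. Seraj, arXiv:2512.24429.

[11] A. Ori and J.E. Avron, arXiv:1601.01448.

[12] M. Tr\"umper, J. Math. Phys. \textbf{6}, 584 (1965).

[13] J.L. Synge, \textit{Relativity: The General Theory}, North-Holland, Amsterdam (1960); F.A.E. Pirani, Bull. Acad. Polon. Sci. \textbf{13}, 239 (1965).

[14] B. Carter, in \textit{Les Astres Occlus}, eds. C. DeWitt and B. DeWitt, Gordon \& Breach, New York (1973).

[15] H. Stephani, D. Kramer, M. MacCallum, C. Hoenselaers and E. Herlt, \textit{Exact Solutions of Einstein's Field Equations}, 2nd ed., Cambridge U.P. (2003), Chs. 3 and 4.

[16] J.B. Griffiths and J. Podolsk\'y, \textit{Exact Space-Times in Einstein's General Relativity}, Cambridge U.P. (2009), Chs. 11 and 16.

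\end{document}
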